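# On rational and integral forms of Braverman–Kazhdan's asymptotic Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any connected reductive group over a non-archimedean local field of residue characteristic $p$. We prove that Braverman–Kazhdan's asymptotic Hecke algebra $\mathcal J(G)$ is stable under $\mathrm{Aut}(\mathbb C)$ and is defined over $\mathbb Q$. The property of extending to a $\mathcal J(G)$-module then makes sense over every field of characteristic zero. Dawydiak obtained the $\mathrm{Aut}(\mathbb C)$-stability for inner forms of $\mathrm{GL}_n$ by means of types. We also construct a canonical form of $\mathcal J(G)$ over $\mathbb Z[1/p]$ and determine the denominators of its functions: a prime $\ell\neq p$ occurs exactly when it is not banal.

## 1. Introduction

### 1.1. Schwartz functions over $\mathbb Q$

Let $F$ be a non-archimedean local field of any characteristic, with residue field $\mathbb F_q$ of characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive group. We normalize Haar measures so that open pro-$p$ subgroups have volumes in $p^{\mathbb Z}$.

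Braverman and Kazhdan [BK] defined an algebra $\mathcal J(G)$ lying between the Hecke algebra $\mathcal H(G)$ and the Schwartz algebra $\mathcal C(G)$. For split $G$, its Iwahori-biinvariant part is Lusztig's asymptotic Hecke algebra [BK, Da1, Da2, BKK].

The definition depends on the absolute value of $\mathbb C$, and convolution in $\mathcal J(G)$ is an infinite sum. So it is not clear that $\mathcal J(G)$ has a meaning over $\bar{\mathbb Q}_\ell$. An algebraic variant is outlined without details in [BK, §1]. Dawydiak settled the question for inner forms of $\mathrm{GL}_n$ [Da3, Thm. 8], using types to reduce to affine Hecke algebras of type $A$. Our first result removes the restriction on $G$ and descends to $\mathbb Q$.

**Theorem 1.**

(a) *For every $\gamma\in\mathrm{Aut}(\mathbb C)$, the map $f\mapsto\gamma\circ f$ is a ring automorphism of $\mathcal J(G)$.*

(b) *The values of each $f\in\mathcal J(G)$ lie in a finitely generated $\mathbb Z[1/p]$-submodule of $\mathbb C$.*

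(c) *$\mathcal J(G)$ is spanned by its $\mathbb Z[1/p]$-valued elements. Its $\mathbb Q$-valued elements form a subring $\mathcal J_{\mathbb Q}$, and $\mathcal J(G)=\mathbb C\otimes_{\mathbb Q}\mathcal J_{\mathbb Q}$.*

On the spectral side we rely on the $\mathrm{Aut}(\mathbb C)$-stability of essentially square-integrable representations and of standard modules, due to Kazhdan–Solleveld–Varshavsky [KSV] and Solleveld [So]. To pass to functions on $G$, we replace an element of $\mathcal J(G)$ by a compactly supported function with the same traces. Such a function exists by Suzuki's work on the cocenter [Su].

### 1.2. Denominators

A prime $\ell\ne p$ is *banal* if it does not divide the pro-order of any compact subgroup of $G$. Let $N$ be the product of $p$ and the finitely many non-banal primes. Put $S=\mathbb Z[1/p]$, let $\bar S$ be its integral closure in $\mathbb C$, and put $R=\bar S[1/N]$.

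Lusztig's algebra has a $\mathbb Z$-basis. Viewed as functions on $G$, its elements have denominators dividing powers of $q$ and of the Poincaré polynomial [Da1]. We prove a counterpart for all blocks of all groups, with the exact set of primes.

**Theorem 2.** *There is a canonical $\mathrm{Aut}(\mathbb C)$-stable subring $\mathbb J\subset\mathcal J(G)$ which contains the $\bar S$-valued elements of $\mathcal H(G)$ and is stable under projection to every Harish-Chandra block. Put $\mathcal J_S=\mathbb J\cap\mathcal J_{\mathbb Q}$.*

(a) *The ring $\mathcal J_S$ is a free $\mathbb Z[1/p]$-module, and $\mathcal J(G)=\mathbb C\otimes_S\mathcal J_S$.*

(b) *Every function in $\mathbb J$ takes values in $R$. In particular, every function in $\mathcal J_S$ takes values in $\mathbb Z[1/N]$.*

(c) *If $\ell\neq p$ is not banal, some function in $\mathcal J_S$ has a value that is not $\ell$-integral.*

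The functions in (c) are Bernstein projections of the idempotents of pro-$p$ subgroups. Hence no other choice of $\mathbb J$ could have fewer denominators.

Denominators of Bernstein projectors were studied by Dat [Dat]. Their integrality at banal primes is part of the block decomposition of Dat–Helm–Kurinczuk–Moss [DHKM2, §4]. Part (b) includes the same assertion for the finer Harish-Chandra projectors, which lead out of $\mathcal H(G)$.

The main step is an integral version of the trace Paley–Wiener theorem (Proposition 1). Its proof follows the induction of [BDK]. Versions over fields of characteristic $\ell$ are due to Ciubotaru–He [CH] and He [He]. We do not construct a distinguished basis of $\mathcal J_S$, or compare it with Lusztig's lattice.

### 1.3. Modules

For a field $k$ of characteristic zero put $\mathcal J_k=k\otimes\mathcal J_{\mathbb Q}$. All modules are nondegenerate.

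**Theorem 3.**

(a) *Two $\mathcal J_k$-modules that are isomorphic as $G$-representations are isomorphic as $\mathcal J_k$-modules.*

(b) *The class of smooth $k$-representations that extend to $\mathcal J_k$-modules is closed under direct summands.*

(c) *For any field extension $k'/k$, a smooth $k$-representation $\pi$ extends to $\mathcal J_k$ if and only if $k'\otimes_k\pi$ extends to $\mathcal J_{k'}$.*

(d) *Over $\mathbb C$, the modules over one Harish-Chandra block of $\mathcal J(G)$ form a full subcategory of the smooth representations.*

Theorems 1 and 3 together extend all parts of [Da3, Thm. 8] to arbitrary $G$. Part (d) answers the question of fullness left open in the remark following that theorem.

## 2. Generalities on Hecke algebras and Paley–Wiener theorems

### 2.1. Hecke algebras over $\mathbb Z[1/p]$

Fix a maximal split torus $A_0$ with centralizer $M_0$ and Weyl group $W_0$, a minimal parabolic subgroup containing $M_0$, and a special maximal compact subgroup $K_0$ adapted to $A_0$. Since $K_0$ contains representatives of $W_0$, the order $|W_0|$ is a unit of $R$.

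Levi subgroups are taken to contain $M_0$. For a Levi subgroup $M$, let $A_M$ be its split centre and $M^1$ the subgroup generated by its compact subgroups. Put $W(M)=N_G(M)/M$ and $X(M)=\mathrm{Hom}(M/M^1,\mathbb C^\times)$. Induction $i_P^G$ and restriction $r_P$ are normalized.

A *standard module* is a representation $i_Q^G(\tau\otimes\nu)$ with $\tau$ irreducible tempered and $\nu$ real and strictly positive for $Q$. The standard modules form a basis of the Grothendieck group. Each has a unique irreducible quotient. This quotient occurs with multiplicity one and is the image of the intertwining operator to the opposite parabolic subgroup [Re, VII.4].

Write $\mathcal H=\mathcal H(G)$ and $\mathcal J=\mathcal J(G)$. Let $\mathcal H_A$ denote the $A$-valued functions in $\mathcal H$.

Throughout, $K$ belongs to a basis of open pro-$p$ subgroups that are normal in $K_0$, have Iwahori factorizations, and are such that the representations generated by their $K$-fixed vectors form finitely many Bernstein blocks [BD]. A superscript $K$ denotes biinvariant functions. Put $t_g=\mathrm{vol}(KgK)^{-1}1_{KgK}$ and $e_K=t_1$. The $t_g$ span $\mathcal H_S^K$, and
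$$f(g)=(t_{g^{-1}}*f)(1)\qquad(f\in\mathcal C(G)^K).\tag{1}$$

We use two results of [DHKM1, Thm. 1.1, Cor. 1.3]. For $\ell\neq p$, the algebra $\mathbb Z_\ell\otimes\mathcal H_S^K$ is a finite module over its centre. Over every $S$-algebra containing $\sqrt q$, the functor $r_{\bar P}$ is right adjoint to $i_P^G$.

**Lemma 1.** *$\mathcal H_S^K$ is a finitely generated ring and a finite module over its centre $Z_S$.*

*Proof.* We have $t_mt_{m'}=t_{mm'}$ for dominant $m,m'\in M_0$. Together with the Cartan decomposition, this gives a finite set of ring generators. Consequently, forming the centre commutes with flat base change.

For each $\ell\ne p$ there is therefore a finite $Z_S$-submodule $B_\ell\ni e_K$ with $\mathbb Z_\ell\otimes(\mathcal H_S^K/B_\ell)=0$. Let $B$ be one of these. The quotient $\mathcal H_S^K/B$ is a torsion group, so for some $n$ the module $B[1/n]$ is stable under left multiplication by the ring generators. It contains $e_K$, so it equals $\mathcal H_S^K[1/n]$. Hence $B$ and the $B_\ell$ with $\ell\mid n$ together span $\mathcal H_S^K$. ∎

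### 2.2. Braverman–Kazhdan's asymptotic Hecke algebra

Consider pairs $(P,\omega)$, where $P$ has Levi factor $M$ and $\omega$ is a discrete series representation of $M$ whose central character has finite order. Every discrete series representation is a unitary unramified twist of such an $\omega$. The representations
$$\pi_{P,\omega}(\chi)=i_P^G(\omega\otimes\chi),\qquad\chi\in X(M),$$
act on a single space $V_{P,\omega}$. They are irreducible for $\chi$ in a dense Zariski open set.

Suppose that $w\in W_0$, that $w\omega\simeq\omega'\otimes\chi_0$, and that $P'$ has Levi factor $wM$. Harish-Chandra's operators $J_{P'|P}$ give a nonzero rational family of $G$-maps
$$\pi_{P,\omega}(\chi)\longrightarrow\pi_{P',\omega'}(\chi_0\cdot w\chi)\tag{2}$$
[Wa, IV.1]. By generic irreducibility it is unique up to a rational scalar function. A collection of $\mathrm{End}(V^K_{P,\omega})$-valued functions of $\chi$ is *compatible* if it is intertwined by all the families (2).

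Put $\hat f_{P,\omega}(\chi)=\pi_{P,\omega}(\chi)(f)$. By the Plancherel theorem [Wa, VII–VIII], the map $f\mapsto\hat f$ identifies $\mathcal C(G)^K$ with the compatible collections of smooth functions of unitary $\chi$. Moreover, $f(1)$ is determined by the traces of the operators $\hat f_{P,\omega}(\chi)$.

The conjugacy classes $\mathfrak d$ of unitary orbits of pairs $(M,\omega)$ are the *Harish-Chandra blocks*. Only finitely many have $K$-fixed vectors.

Call $\chi$ *$P$-nonnegative* if $|\chi|$ lies in the closure of the chamber of strictly positive characters for $P$.

**Definition 1** ([BK])**.** $\mathcal J(G)$ consists of those $f\in\mathcal C(G)$ such that every $\hat f_{P,\omega}$ extends to a rational function on $X(M)$ that is regular at all $P$-nonnegative $\chi$.

This is the sign convention of [Da3]. The opposite one is obtained by applying $f(g)\mapsto f(g^{-1})$. By the definition, $\mathcal J=\bigoplus_{\mathfrak d}\mathcal J_{\mathfrak d}$.

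### 2.3. Domains of regularity

We replace the positive chamber by a Zariski open set. For a reduced root $\alpha$ of $A_M$, let $M_\alpha\supset M$ be the corresponding Levi subgroup, in which $M$ is maximal. Define
$$\Omega_{P,\omega}=\{\chi:\ i_{P\cap M_\alpha}^{M_\alpha}(\omega\otimes\chi)\text{ is a direct sum of standard modules for every reduced root }\alpha\text{ of }P\}.$$

**Lemma 2.**

(a) *$\Omega_{P,\omega}$ is Zariski open and contains all $P$-nonnegative $\chi$.*

(b) *On $\Omega_{P,\omega}\cap\Omega_{P',\omega}$, conjugation by $J_{P'|P}$ is a regular isomorphism.*

(c) *A compatible collection $\eta$ of rational functions comes from $\mathcal J^K$ if and only if every $\eta_{P,\omega}$ is regular on $\Omega_{P,\omega}$.*

*Proof.* Fix $\alpha$. Let $I_+$ and $I_-$ be the representations of $M_\alpha$ induced from $\omega\otimes\chi$ along $\alpha$ and $-\alpha$. Put $t=\langle\log|\chi|,\alpha^\vee\rangle$. If $t\geq0$, then $I_+$ is a direct sum of standard modules.

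Suppose that $t<0$. Then $I_+$ is contragredient to a standard module. It therefore has a unique irreducible subrepresentation, namely the Langlands quotient $\mathcal L$ of $I_-$. If $I_+$ is a sum of standard modules, then $I_+\simeq I_-$, because the two have the same class in the Grothendieck group. In that case $\mathcal L$ is both the socle and the cosocle of $I_+$, and has multiplicity one, so $I_+$ is irreducible. The converse is clear.

The reducibility locus is invariant under $X(M_\alpha)$ and is not Zariski dense. It is therefore a finite union of cosets of a subtorus of codimension one, and $t$ is constant on each coset. This proves (a).

For (b), factor $J_{P'|P}$ along a minimal gallery. The factors are induced from the operators $I_+\to I_-$, for the roots $\alpha$ that are positive for $P$ and negative for $P'$. Let $\chi$ lie in both domains.

If $t=0$, a scalar multiple of the operator is regular and invertible at $\chi$ [Wa, V.3]. If $t\ne0$, then $I_+$ and $I_-$ are irreducible by the above. The operator starting from the positive side converges and is nonzero, so it is invertible. This proves (b).

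Every $\chi$ is $P'$-nonnegative for some $P'$, so (c) follows from (a), (b) and the Plancherel theorem. ∎

Fix $(M,\omega)$ in a block $\mathfrak d$. By Lemma 2, the trivial bundles with fibres $\mathrm{End}(V^K_{P,\omega})$ on the sets $\Omega_{P,\omega}$ glue to a bundle of matrix algebras on $X(M)$. Let $B_{\mathfrak d}$ be its algebra of sections. The finite group $\Gamma_{\mathfrak d}=\{(w,\chi_0)\in W(M)\times X(M):w\omega\simeq\omega\otimes\chi_0\}$ acts on $B_{\mathfrak d}$ through (2), and
$$\mathcal J_{\mathfrak d}^K=B_{\mathfrak d}^{\Gamma_{\mathfrak d}}.\tag{3}$$
The map from $X(M)$ to the Bernstein variety is finite. So both algebras in (3) are finite modules over the centre of $\mathcal H^K$. Compare [Su, §4].

### 2.4. Traces

The next lemma is due to Suzuki [Su] when $F$ has characteristic zero. We include a proof.

**Lemma 3.** *For every $f\in\mathcal J^K$ there is $h\in\mathcal H^K$ with $\operatorname{tr}\pi(f)=\operatorname{tr}\pi(h)$ for all irreducible tempered $\pi$. For any such $h$ we have $f(1)=h(1)$.*

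*Proof.* Let $\tau$ be an irreducible tempered representation of the Levi factor $L$ of a parabolic subgroup $Q$. For suitable $P\subset Q$, $\omega$ and unitary $\chi_0$, the representation $i_Q^G(\tau\otimes\nu)$ is a summand of $\pi_{P,\omega}(\chi_0\nu)$. The projector onto it is independent of $\nu\in X(L)$.

Hence $\nu\mapsto\operatorname{tr}i_Q^G(\tau\otimes\nu)(f)$ extends from unitary $\nu$ to a rational function $T_\tau$, regular at $Q$-nonnegative $\nu$. This function does not depend on $Q$, so it is regular everywhere.

Define a linear form $\Theta$ on the Grothendieck group by giving it the value $T_\tau(\nu)$ on each standard module $i_Q^G(\tau\otimes\nu)$. We claim that $\Theta(i_Q^G(\tau\otimes\nu))=T_\tau(\nu)$ for every $\nu$.

Write $\nu=\nu_u|\nu|$. Then $|\nu|$ is a strictly positive character for some parabolic subgroup with Levi factor $L'\supset L$. Let $\tau_j$ be the irreducible summands of the representation of $L'$ induced from $\tau\otimes\nu_u$. The identity $T_\tau(\nu_u\mu)=\sum_jT_{\tau_j}(\mu)$ holds for unitary $\mu\in X(L')$, and hence for $\mu=|\nu|$. This proves the claim.

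So $\Theta$ is regular on every unramified family of induced representations, and it is supported on the blocks of level $K$. The trace Paley–Wiener theorem [BDK] says that such a form is the trace of some $h\in\mathcal H$. We may take $h=\sum a_ie_Kb_i$, and then replace it by $\sum e_Kb_ia_ie_K$. The last assertion follows from the Plancherel formula. ∎

## 3. $\mathcal J(G)$ over $\mathbb Q$

### 3.1. $\mathrm{Aut}(\mathbb C)$-compatibility

For $\gamma\in\mathrm{Aut}(\mathbb C)$, let $\gamma\pi=\mathbb C\otimes_{\gamma,\mathbb C}\pi$. For every connected reductive group over $F$, this operation preserves the class of essentially square-integrable representations [KSV, §1.2] and the class of standard modules [So, §1.1].

*Proof of Theorem 1(a).* Let $\delta_P$ be the modulus character, and put $\varepsilon_M=(\gamma\circ\delta_P^{1/2})\delta_P^{-1/2}$. This is an unramified character of order at most two. It is independent of $P$, because the ratios $(\delta_P/\delta_{P'})^{1/2}$ take rational values.

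Put $\omega^\gamma=\gamma\omega\otimes\varepsilon_M$. By [KSV], this is again a discrete series representation with central character of finite order. Applying $\gamma$ to the values of induced vectors gives a semilinear bijection $V_{P,\omega}\to V_{P,\omega^\gamma}$. For every $\chi$, it identifies
$$\gamma\,\pi_{P,\omega}(\chi)\simeq\pi_{P,\omega^\gamma}(\gamma\circ\chi).$$
The same formula holds in $M_\alpha$, up to a twist by $\varepsilon_{M_\alpha}$. Applying [So] to $\gamma$ and to $\gamma^{-1}$, we get
$$\Omega_{P,\omega^\gamma}=\gamma\circ\Omega_{P,\omega}.$$

Let $f\in\mathcal J^K$. Transport $\hat f_{P,\omega}$ to $V_{P,\omega^\gamma}$, applying $\gamma$ to the coefficients of the rational functions. The new collection is compatible, because $\gamma$ carries a family (2) to another such family. It is regular on the sets $\Omega_{P,\omega^\gamma}$.

By Lemma 2(c), it is the Fourier transform of some $f^\gamma\in\mathcal J^K$. The map $f\mapsto f^\gamma$ is a semilinear ring automorphism. It remains to show that $f^\gamma=\gamma\circ f$.

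For $h\in\mathcal H$ this is clear, since $\pi(h)$ is computed by finite sums and the Haar measure is rational. Given $f$, choose $h$ as in Lemma 3. Then $\operatorname{tr}\hat f=\operatorname{tr}\hat h$ as rational functions, so the same holds for $f^\gamma$ and $h^\gamma$. The Plancherel formula gives
$$f^\gamma(1)=h^\gamma(1)=\gamma(h(1))=\gamma(f(1)).$$
Now apply this to $t_{g^{-1}}*f$ and use (1). ∎

### 3.2. Bounded denominators

*Proof of Theorem 1(b), (c).* Let $f\in\mathcal J^K$. By Lemma 1, write $\mathcal H_S^K=\sum_{i=1}^rZ_Sh_i$. By Lemma 3, choose $h_i'\in\mathcal H^K$ with the same traces as $h_i*f$.

Given $g$, write $t_{g^{-1}}=\sum z_ih_i$ with $z_i\in Z_S$. Each $z_i$ acts by a scalar on the $K$-fixed vectors of an irreducible representation. So $z_i*h_i*f$ and $z_i*h_i'$ have the same tempered traces, and
$$f(g)=\sum_i(z_i*h_i*f)(1)=\sum_i(z_i*h_i')(1).$$
The right-hand side lies in the $S$-span of the finitely many values of $h_1',\dots,h_r'$. This proves (b).

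That span is a free $S$-module, say with basis $b_1,\dots,b_m$. Write $f=\sum b_jf_j$ with $S$-valued functions $f_j$. The $b_j$ are linearly independent over $\mathbb Q$, which is the fixed field of $\mathrm{Aut}(\mathbb C)$. Hence the vectors $(\gamma b_1,\dots,\gamma b_m)$ span $\mathbb C^m$. It follows that
$$\text{each }f_j\text{ is a }\mathbb C\text{-linear combination of the functions }\gamma\circ f.\tag{4}$$
By (a), $f_j\in\mathcal J$. Finally, $\mathcal J_{\mathbb Q}$ is the set of fixed points of a group of ring automorphisms, so it is a ring. ∎

**Remark 1.** It is necessary to invert $p$ whenever $\mathcal J\ne\mathcal H$. Suppose that the values of $f\in\mathcal J$ are algebraic integers. By (b) they lie in one number field, and by (a) all conjugates of $f$ tend to zero at infinity. So $f$ has compact support. The statement in [Da3, §1.2] about bases with algebraic integer values should therefore be read with $p$ inverted.

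## 4. An integral trace Paley–Wiener theorem

### 4.1. Torsion tempered representations

Let $\mathcal T$ be the set of representations $\pi_{P,\omega}(1)$. It is stable under $\mathrm{Aut}(\mathbb C)$, and it contains $\pi_{P,\omega}(\chi)$ for every $\chi$ of finite order. We call the irreducible summands of its members *torsion tempered*.

**Lemma 4.**

(a) *For $\pi\in\mathcal T$ and $h\in\mathcal H_S^K$, the eigenvalues of $\pi(h)$ lie in $\bar S$.*

(b) *A Laurent polynomial has coefficients in $\bar S$ (respectively $R$) if and only if its values at all points of finite order lie in $\bar S$ (respectively $R$).*

*Proof.* Let $m$ be a matrix coefficient of a discrete series representation $\omega$ of $G$, and let $c$ be a coset of $G^1$. The function $1_cm$ is a wave packet on the orbit of $\omega^\vee$. Its Fourier transform is a monomial in $\chi$, so $1_cm\in\mathcal J$.

If the central character of $\omega$ has finite order, finitely many cosets $c$ account for all values of $m$. By Theorem 1(b), these values lie in a finitely generated $S$-module. The same holds for Levi subgroups.

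By the Iwasawa decomposition, the values of a matrix coefficient of $i_P^G\omega$ are $S[\sqrt q]$-combinations of values of finitely many matrix coefficients of $\omega$. So the image of $\mathcal H_S^K$ in $\mathrm{End}(\pi^K)$ is a finite $S$-module. This proves (a).

For (b), average against a monomial over the points of order dividing $n$, for large $n$. This shows that a power of $n$ times each coefficient lies in the ring. Now use two coprime values of $n$. The converse is clear. ∎

A *trace form* is a linear form $\pi\mapsto\operatorname{tr}\pi(h)$ on the Grothendieck group, where $h\in\mathcal H$.

**Proposition 1.** *If a trace form $\Theta$ takes values in $R$ on all torsion tempered representations, then it is the trace of an element of $\mathcal H_R$.*

The proof occupies the rest of this section.

### 4.2. A lemma on finite groups

**Lemma 5.** *Let $\Gamma^1$ be a normal subgroup of a finite group $\Gamma$, with abelian quotient and with $|\Gamma^1|\in R^\times$. Let $c$ be a coset of $\Gamma^1$. Suppose that $b\colon\mathrm{Irr}\,\Gamma\to R$ satisfies $b(\rho\otimes\chi)=\chi(c)b(\rho)$ for all characters $\chi$ of $\Gamma/\Gamma^1$. Then there is $u\in R[\Gamma]$, supported on $c$, with $\operatorname{tr}\rho(u)=b(\rho)$ for all $\rho$.*

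Note that $|\Gamma|$ itself need not be a unit.

*Proof.* We may assume that $b$ is supported on the twists of a single $\rho$, with $b(\rho)\neq0$. Then every $\chi$ fixing $\rho$ is trivial on $c$.

Let $\eta$ be an irreducible constituent of $\rho|_{\Gamma^1}$, with inertia group $I$. By Clifford theory, the twists of $\rho$ are exactly the irreducible representations containing $\eta$. The $\eta$-isotypic part of $\rho$ is $\tilde\eta\otimes\kappa$, where $\tilde\eta$ is a projective extension of $\eta$ to $I$, and $\kappa$ is an irreducible projective representation of $I/\Gamma^1$.

The scalars $\langle x,y\rangle=[\kappa(x),\kappa(y)]$ form an alternating pairing on $I/\Gamma^1$, whose radical has index $(\dim\kappa)^2$. Take determinants in the identity
$$[\tilde\eta(x),\tilde\eta(y)]=\langle x,y\rangle^{-1}\eta([x,y]).$$
It shows that the order of $\langle x,y\rangle$ divides $|\Gamma^1|\dim\eta$. Hence $\dim\kappa\in R^\times$.

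Characters trivial on $I$ fix $\rho$, so $c\subset I$. Any extension to $\Gamma/\Gamma^1$ of a character $\langle y,\cdot\rangle$ also fixes $\rho$, so $c$ lies in the radical. Therefore each $x\in c$ acts on $\tilde\eta\otimes\kappa$ as $A(x)\otimes1$, with $A(x)$ of finite order. Put
$$u=\frac{b(\rho)}{|\Gamma^1|\dim\kappa}\sum_{x\in c}\overline{\operatorname{tr}A(x)}\;x.$$
Its coefficients lie in $R$. By Schur orthogonality for $\Gamma^1$, it kills all isotypic components other than that of $\eta$, and $\operatorname{tr}\rho(u)=b(\rho)$. Its traces on the twists of $\rho$ are correct because it is supported on $c$. ∎

### 4.3. Elliptic forms

**Lemma 6.** *Proposition 1 holds if $\Theta$ vanishes on all properly induced representations.*

*Proof.* Let $\Lambda\subset A_G$ be the lattice obtained by evaluating cocharacters at a uniformizer. Let $X_0\subset X(G)$ be the finite group of characters trivial on $\Lambda$. Let $\Pi$ be the set of irreducible tempered representations of $G/\Lambda$, and put
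$$\mathrm{EP}(\sigma,\pi)=\sum_i(-1)^i\dim\mathrm{Ext}^i_{G/\Lambda}(\sigma,\pi).$$
We recall two descriptions of this pairing.

The first comes from the Schneider–Stuhler resolution [SS, Thm. II.3.1]. Let $\mathfrak f$ run over representatives of the $G$-orbits of facets in the semisimple building. Write $G_{\mathfrak f}$ for the stabilizer and $\epsilon_{\mathfrak f}$ for the orientation character. Given finitely many $\sigma\in\Pi$, there are open normal pro-$p$ subgroups $U_{\mathfrak f}\subset G_{\mathfrak f}$ such that, with $\Gamma_{\mathfrak f}=G_{\mathfrak f}/\Lambda U_{\mathfrak f}$,
$$\mathrm{EP}(\sigma,\pi)=\sum_{\mathfrak f}(-1)^{\dim\mathfrak f}\dim\mathrm{Hom}_{\Gamma_{\mathfrak f}}(\sigma^{U_{\mathfrak f}}\otimes\epsilon_{\mathfrak f},\pi^{U_{\mathfrak f}}).\tag{5}$$

In particular $\mathrm{EP}(\sigma,\pi)=0$ if $\pi$ is properly induced. Indeed, (5) is constant when the inducing representation moves in a connected family of unramified twists trivial on $\Lambda$. For a generic twist, the infinitesimal characters differ.

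The second is Arthur's formula, proved in all characteristics in [OS, §§5–6]. Partition $\Pi$ into the finite sets $\Pi_\xi$ of summands of $i_P^G\xi$, where $\xi$ is a discrete series representation of $M$. These sets are mutually orthogonal. The space $\mathbb C[\Pi_\xi]$ is a space of projective class functions on the R-group of $\xi$, which is a subgroup of $W(M)$. On this space, the matrix $E=(\mathrm{EP}(\sigma,\sigma'))$ acts as multiplication by
$$r\mapsto\det(1-r\mid\mathfrak a_M/\mathfrak a_G),\qquad\mathfrak a_M=X_*(A_M)\otimes\mathbb R.$$
To pass from the formula for $\mathrm{Ext}_G$ in [OS] to $G/\Lambda$, use $\mathrm{Ext}^*_G=\mathrm{Ext}^*_{G/\Lambda}\otimes H^*(\Lambda,\mathbb C)$. This holds because $G^1\times\Lambda$ has finite index in $G$.

By the compatibility of R-groups with induction [Ar, §2], class functions supported where the determinant vanishes correspond to combinations of properly induced representations. So these combinations contain the kernel of $E$.

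Thus $E$ is a symmetric integer matrix with finite blocks and finitely many eigenvalues. Its nonzero eigenvalues are units of $R$, since they are products of numbers $1-\zeta$ with $\zeta\neq1$ and $\zeta^{|W_0|}=1$.

Suppose that $E\ne0$ on $\Pi_\xi$. Then some $r$ fixing $\xi$ has $\mathfrak a_M^r=\mathfrak a_G$. The central character of $\xi$ is $r$-invariant and trivial on $\Lambda$, so it has order dividing $|W_0|$ on the cocharacter lattice of $A_M$. Hence $\Pi_\xi$ consists of torsion tempered representations, and each Bernstein block contains only finitely many such sets.

Now let $\Theta$ be as in the lemma. For $\sigma$ trivial on $\Lambda$, expand
$$\Theta(\sigma\otimes\chi)=\sum_{c\in G/G^1}\Theta_c(\sigma)\chi(c).$$
Only finitely many of the forms $\Theta_c$ are nonzero. Each vanishes on properly induced representations, and $\Theta_c(\sigma\otimes\chi)=\chi(c)\Theta_c(\sigma)$ for $\chi\in X_0$. By the preceding paragraph and Lemma 4(b), the restriction of $\Theta_c$ to $\Pi$ is finitely supported and $R$-valued. It is orthogonal to $\ker E$.

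Choose $\phi\in R[t]$ with $\phi(\lambda)=\lambda^{-1}$ for each nonzero eigenvalue $\lambda$ of $E$. For example, define $\phi$ by $1-t\phi(t)=\prod_\lambda(1-t/\lambda)$. Put $a=\phi(E)\Theta_c\in R[\Pi]$.

Since $E$ commutes with twisting, $a(\sigma\otimes\chi)=\chi(c)a(\sigma)$ for $\chi\in X_0$. Moreover
$$\Theta_c=\sum_\sigma a(\sigma)\,\mathrm{EP}(\sigma,\cdot).\tag{6}$$
Indeed, the two sides agree on $\Pi$ and vanish on properly induced representations. By the Langlands classification, these span the Grothendieck group of $G/\Lambda$.

For $\rho\in\mathrm{Irr}\,\Gamma_{\mathfrak f}$ put
$$b_{\mathfrak f}(\rho)=\sum_\sigma a(\sigma)\,[\sigma^{U_{\mathfrak f}}\otimes\epsilon_{\mathfrak f}:\rho]\in R.$$
Then $b_{\mathfrak f}(\rho\otimes\chi)=\chi(c)b_{\mathfrak f}(\rho)$ for $\chi\in X_0$. If $c$ does not meet $G_{\mathfrak f}$, this forces $b_{\mathfrak f}=0$, and we put $u_{\mathfrak f}=0$.

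Otherwise apply Lemma 5, taking for $\Gamma^1$ the image of the compact group $G_{\mathfrak f}\cap G^1$. Its order is a unit of $R$. Lift the resulting element to an $R$-combination $u_{\mathfrak f}$ of elements of $c\cap G_{\mathfrak f}$.

The function $h_c=\sum_{\mathfrak f}(-1)^{\dim\mathfrak f}u_{\mathfrak f}*e_{U_{\mathfrak f}}$ lies in $\mathcal H_R$ and is supported on $c$. By (5) and (6), its trace on $\sigma\otimes\chi$ is $\chi(c)\Theta_c(\sigma)$. Every irreducible representation has the form $\sigma\otimes\chi$, so $\sum_ch_c$ represents $\Theta$. ∎

### 4.4. Proof of Proposition 1

Let $P$ be a standard parabolic subgroup with Levi factor $M$, and let $h\in\mathcal H_R(M)$. We first construct $h^G\in\mathcal H_R$ with
$$\operatorname{tr}\pi(h^G)=\operatorname{tr}(r_{\bar P}\pi)(h);\tag{7}$$
compare [CH, §2.2].

Choose an open pro-$p$ subgroup $K_M$ under which $h$ is biinvariant. Then $h$ acts on the finitely generated projective representation $Y=\text{c-Ind}_{K_M}^MR$. By second adjointness over $R$, the representation $i_P^GY$ is finitely generated and projective. It is therefore a summand of a finite sum of copies of $\text{c-Ind}_K^GR$, for some $K$.

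Extend $i_P^G(h)$ by zero to this sum. It becomes a matrix over $\mathcal H_R^K$, and we let $h^G$ be the sum of its diagonal entries. Since $\mathrm{Hom}_G(i_P^GY,\pi)=(r_{\bar P}\pi)^{K_M}$, we obtain (7).

Now suppose that $\Theta$ vanishes on the representations induced from Levi subgroups of semisimple rank less than $j$. Let $M$ run through standard representatives of the conjugacy classes of Levi subgroups of semisimple rank $j$.

The form $\Theta\circ i_P^G$ on $M$ is a trace form, by the constant term formula. It satisfies the hypotheses of Lemma 6. Banal primes for $G$ are banal for $M$, so this form is the trace of some $h_M\in\mathcal H_R(M)$.

Apply the geometric lemma to (7), and discard the properly induced terms. The trace of $h_M^G$ vanishes on representations induced from any Levi subgroup of semisimple rank at most $j$ that is not conjugate to $M$. On $i_P^G\sigma$ it equals
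$$\sum_{w\in W(M)}\Theta(i_P^G(w\sigma))=|W(M)|\,\Theta(i_P^G\sigma).$$

Subtract from $\Theta$ the trace of $\sum_M|W(M)|^{-1}h_M^G\in\mathcal H_R$. The difference vanishes on everything induced from semisimple rank at most $j$. By Lemma 4(a), it is still $R$-valued on torsion tempered representations. After finitely many steps we reach $M=G$, and the difference is zero. ∎

## 5. $\mathcal J(G)$ over $\mathbb Z[1/p]$

### 5.1. The lattice

We take the double dual of $\mathcal H_{\bar S}$ with respect to traces.

**Definition 2.** Put
$$\mathbb D=\{l\in\mathcal J:\operatorname{tr}\pi(l*h)\in\bar S\ \text{ for all }h\in\mathcal H_{\bar S},\ \pi\in\mathcal T\},$$
$$\mathbb J=\{f\in\mathcal J:\operatorname{tr}\pi(f*l)\in\bar S\ \text{ for all }l\in\mathbb D,\ \pi\in\mathcal T\}.$$

By Lemma 4(a), $\mathbb D$ is an $\mathcal H_{\bar S}$-bimodule containing $\mathcal H_{\bar S}$. It follows that $\mathcal H_{\bar S}\subset\mathbb J\subset\mathbb D$ and $\mathbb J*\mathbb D\subset\mathbb D$. Therefore $\mathbb J$ is a ring.

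It is stable under $\mathrm{Aut}(\mathbb C)$, because $\mathcal T$ is. It is stable under the Harish-Chandra projectors, because each member of $\mathcal T$ lies in a single block.

*Proof of Theorem 2(a).* Let $f\in\mathcal J_{\mathbb Q}^K$. We show that a nonzero multiple of $f$ lies in $\mathbb J$.

First, there is an element of $\mathcal H_{\mathbb Q}^K$ with the same traces as $f$ on $\mathcal T$. Indeed, take $h$ as in Lemma 3. All the functions $\gamma\circ h$ have the same traces as $f$ on $\mathcal T$. Write $h=\sum b_jh_j$, where the $h_j$ are $\mathbb Q$-valued, the $b_j$ are independent over $\mathbb Q$, and $b_1=1$. As in (4), $h_1$ is a linear combination of the $\gamma\circ h$, and the coefficients sum to $1$. So $h_1$ is the required element.

Apply this to the products of $f$ with finitely many generators of $\mathcal H_S^K$ over $Z_S$. By Lemma 4(a), $Z_S$ acts on $\pi^K$ by scalars in $\bar S$ for every $\pi\in\mathcal T$. Hence a nonzero integer multiple of $f$ lies in $\mathbb D$.

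Next we show that $n\,\mathbb D^K\subset\mathbb J$ for some integer $n>0$. Choose one pair $(P,\omega)$ in each block of level $K$. For $f\in\mathcal J^K$ put $T(f)=\operatorname{tr}\hat f_{P,\omega}$. By Lemma 3 this is a Laurent polynomial.

By generic irreducibility, there are $h_1,\dots,h_r\in\mathcal H_S^K$ whose Fourier transforms form a basis of $\mathrm{End}(V_{P,\omega}^K)$ over the function field of $X(M)$. The Gram matrix $(T(h_ih_j))$ has nonzero determinant $\Delta$. Let $\Delta_{ij}$ be its cofactors. By Cramer's rule,
$$\Delta\cdot T(f*l)=\sum_{i,j}\Delta_{ij}\,T(f*h_i)\,T(h_j*l).$$

Let $f,l\in\mathbb D^K$. By Lemma 4(b), both $\Delta$ and the right-hand side have coefficients in $\bar S$. Fix a nonzero coefficient $c$ of $\Delta$. By Gauss's lemma at each place not above $p$, the polynomial $c\,T(f*l)$ has coefficients in $\bar S$.

Take $n$ divisible by $c$ for each of the finitely many blocks. A general $l\in\mathbb D$ may be replaced by $e_Kle_K$, so $nf\in\mathbb J$. Thus $\mathbb Q\,\mathcal J_S=\mathcal J_{\mathbb Q}$, and Theorem 1(c) gives $\mathcal J=\mathbb C\otimes_S\mathcal J_S$.

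It remains to prove freeness. The map $f\mapsto(T(f*h_i))$, taken over all $i$ and all blocks, is injective on $\mathcal J_S^K$. Each $T(f*h_i)$ has coefficients in $\bar S$ and equals $T(h)$ for some $h\in\mathcal H_{\mathbb Q}^K$.

Since $\mathcal H_{\mathbb Q}^K$ is a finitely generated algebra, all these coefficients lie in one finitely generated field. Being algebraic, they lie in one number field. So $\mathcal J_S^K$ embeds in a free $S$-module, and is therefore free.

Along a decreasing sequence of subgroups $K$, each $\mathcal J_S^K$ is a direct summand of the next, via $f\mapsto e_Kfe_K$. The complements are free, so the union $\mathcal J_S$ is free. ∎

### 5.2. Banal primes

*Proof of Theorem 2(b).* Let $f\in\mathbb J^K$ and $\pi\in\mathcal T$. Since $\mathbb J$ is a ring contained in $\mathbb D$, we have $\operatorname{tr}\pi(f)^m\in\bar S$ for all $m\geq1$.

By Newton's identities, the eigenvalues of $\pi(f)$ are algebraic. Inverting a Vandermonde matrix shows that the powers of each eigenvalue have bounded denominators. So the eigenvalues lie in $\bar S$.

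Consequently the trace of $f$ on every torsion tempered representation lies in $\bar S$. By Lemma 3 and Proposition 1, there is $h\in\mathcal H_R$ with the same tempered traces as $f$. Hence $f(1)=h(1)\in R$. Apply this to $t_{g^{-1}}*f\in\mathbb J$ and use (1). ∎

### 5.3. Non-banal primes

*Proof of Theorem 2(c).* Let $I$ be an Iwahori subgroup attached to an alcove in the apartment of $A_0$, and put $I^1=IM_0^1$.

A compact subgroup of $G$ fixes a point of the building. By Bruhat–Tits theory, the parahoric subgroup at that point has index dividing $|W_0|\,[I^1:I]$ in its stabilizer in $G^1$. Also, $W_0$ is the Weyl group of the reductive quotient of a special parahoric subgroup. So a non-banal $\ell\neq p$ falls under one of two cases.

*Case 1: $\ell$ divides the order of the reductive quotient $\mathsf G=\mathcal P/\mathcal P^+$ of a parahoric subgroup $\mathcal P\supset I$.*

Let $e$ be the Bernstein projector onto the representations generated by their $I$-fixed vectors. Then $e*e_{\mathcal P^+}$ lies in $\mathbb J$ and is fixed by $\mathrm{Aut}(\mathbb C)$, so it lies in $\mathcal J_S$.

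Let $u\in\mathcal H_{\bar S}$ be the idempotent of a nondegenerate character of a maximal unipotent subgroup of $\mathsf G$, inflated to its preimage in $\mathcal P$.

If $\pi$ is irreducible and $\pi^I\ne0$, then $\pi^{\mathcal P^+}$ contains only unipotent principal series representations of $\mathsf G$. If $\pi^I=0$, it contains none [MP, Mo]. The only such representation in the Gelfand–Graev representation is the Steinberg representation $\mathrm{St}$, and it occurs once. Hence $e*u=e_{\mathrm{St}}*u$, where $e_{\mathrm{St}}$ is the idempotent of the inflation of $\mathrm{St}$. So
$$(e*e_{\mathcal P^+}*u)(1)=\frac{\dim\mathrm{St}}{\mathrm{vol}(\mathcal P)}\in\frac{p^{\mathbb Z}}{|\mathsf G|}.$$
Therefore $e*e_{\mathcal P^+}$ is not $\ell$-integral.

*Case 2: $\ell$ divides $[I^1:I]$.*

Let $e$ be the projector onto the block of unramified principal series, and let $I^+$ be the pro-unipotent radical of $I$. As before, $e*e_{I^+}\in\mathcal J_S$.

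The space $\pi^I$ is $M_0^1$-equivariantly isomorphic to the $(M_0\cap I)$-invariants in the minimal Jacquet module of $\pi$. Therefore $e*e_I=e_{I^1}$, and
$$(e*e_{I^+}*1_I)(1)=[I^1:I]^{-1}.$$
So $e*e_{I^+}$ is not $\ell$-integral. ∎

## 6. $\mathcal J$-modules over fields of characteristic zero

### 6.1. Maps between blocks

Fix a $W_0$-invariant inner product on the real characters of $M_0$. For a block $\mathfrak d=[M,\omega]$, let $\mathrm{ht}(\mathfrak d)$ be the squared norm of the real part of the cuspidal support of $\omega$. This real part is orthogonal to the real characters of $M$.

**Proposition 2.** *If $\mathrm{ht}(\mathfrak d)\leq\mathrm{ht}(\mathfrak d')$, then the multiplication map $\mathcal J_{\mathfrak d'}\otimes_{\mathcal H}\mathcal J_{\mathfrak d}\to\mathcal J$ is injective. Equivalently, every $G$-map from a $\mathcal J_{\mathfrak d}$-module to a $\mathcal J_{\mathfrak d'}$-module is $\mathcal J$-linear. In particular, such a map is zero if $\mathfrak d\neq\mathfrak d'$.*

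*Proof.* We work at a level $K$, with $A=\mathcal J_{\mathfrak d}^K$ and $A'=\mathcal J_{\mathfrak d'}^K$. Let $C$ be the kernel of multiplication on $A'\otimes_{\mathcal H^K}A$.

If $C=0$, every $\mathcal H^K$-linear map $u$ is $\mathcal J^K$-linear: consider $a'\otimes a\mapsto a'u(ax)$ for a vector $x$. Conversely, $C=0$ if the map $a\mapsto1\otimes a$ is $\mathcal J^K$-linear.

The module $C$ is finite over the centre of $\mathcal H^K$, and is a direct summand of the tensor product. By Nakayama's lemma, we may reduce modulo a maximal ideal of that centre. It therefore suffices to prove the assertion about maps for finite-dimensional modules.

By (3) and averaging, $A$ is a direct summand of $B_{\mathfrak d}$ as an $A$-bimodule. So every finite-dimensional $A$-module is a summand of a finite-dimensional $B_{\mathfrak d}$-module. The latter is a direct sum of modules $i_P^G(\omega\otimes Y)^K$. Here $Y$ is a finite-dimensional $\mathbb C[M/M^1]$-module supported at one $P$-nonnegative point $\chi$. After conjugation we may take $P$ standard.

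Put $\nu=|\chi|$, and write
$$i_P^G(\omega\otimes Y)=i_Q^G(\tau\otimes\nu),$$
where $Q\supset P$ has Levi factor $L$, the character $\nu$ is strictly positive for $Q$, and $\tau$ is tempered of finite length. Use primes for the corresponding data attached to $\mathfrak d'$, and write real characters additively.

Suppose there is a nonzero $G$-map $i_Q^G(\tau\otimes\nu)\to i_{Q'}^G(\tau'\otimes\nu')$. The infinitesimal characters agree, so
$$\|\nu\|^2+\mathrm{ht}(\mathfrak d)=\|\nu'\|^2+\mathrm{ht}(\mathfrak d').$$
Hence $\|\nu\|\geq\|\nu'\|$.

By second adjointness, the map corresponds to a nonzero $L$-map $\tau\otimes\nu\to r_{\bar Q}\,i_{Q'}^G(\tau'\otimes\nu')$. Filter the target by the geometric lemma. By Casselman's criterion for $\tau'$, each real $A_L$-exponent of the piece indexed by $w$ is the projection of $w\nu'+\beta$. Here $\beta$ is a nonnegative combination of roots in the unipotent radical of $\bar Q$.

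If such an exponent equals $\nu$, then pairing with $\nu$ gives $\|\nu\|^2\leq\langle w\nu',\nu\rangle$. Since $\|\nu'\|\le\|\nu\|$, this forces $w\nu'=\nu$. Both $\nu$ and $\nu'$ are dominant, so $\nu'=\nu$, $Q'=Q$, and $w$ lies in the Weyl group of $L$.

Thus the $L$-map lands in the piece $\tau'\otimes\nu$ of the open orbit, which is the image of the unit of adjunction. The original map is therefore $i_Q^G(v)$ for some $v\in\mathrm{Hom}_L(\tau,\tau')$.

The map $i_Q^G(v)$ intertwines $i_Q^G(\tau\otimes\mu)$ and $i_Q^G(\tau'\otimes\mu)$ for every $\mu\in X(L)$. An element $f\in\mathcal J^K$ acts on these two spaces through $\hat f_{P,\omega}$ and $\hat f_{P',\omega'}$. The operators are rational in $\mu$, and are regular at unitary $\mu$ and at $\mu=\nu$.

For unitary $\mu$, differentiation under the integral shows that they give the usual action of $\mathcal C(G)$ on admissible tempered representations. This action commutes with all $G$-maps. By rationality, $f$ commutes with $i_Q^G(v)$ at $\mu=\nu$ as well. ∎

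### 6.2. Descent

*Proof of Theorem 3.* Part (d) is the case $\mathfrak d=\mathfrak d'$ of Proposition 2.

Write $\mathfrak d\succ\mathfrak d'$ if $\mathfrak d\ne\mathfrak d'$ and $\mathcal J_{\mathfrak d'}\otimes_{\mathcal H}\mathcal J_{\mathfrak d}\neq0$. In that case the two lie in the same Bernstein block, and $\mathrm{ht}(\mathfrak d)>\mathrm{ht}(\mathfrak d')$. So the maximal length $n(\mathfrak d)$ of a descending chain from $\mathfrak d$ is finite.

By Theorem 1(a), the relation $\succ$ is invariant under $\mathrm{Aut}(\mathbb C)$. By (4), the ideals
$$\mathcal J_{(n)}=\bigoplus_{n(\mathfrak d)=n}\mathcal J_{\mathfrak d}$$
are therefore defined over $\mathbb Q$. For $n\leq n'$, multiplication on $\mathcal J_{(n')}\otimes_{\mathcal H}\mathcal J_{(n)}$ is injective. This holds over $\mathbb C$, hence over $\mathbb Q$, hence over $k$.

Decompose each $\mathcal J_k$-module as $V=\bigoplus_{n\ge0}V_n$. Every $G$-map $u\colon V\to V'$ is then triangular: it sends $V_n$ into $\bigoplus_{n'\leq n}V'_{n'}$. Its diagonal part $u_0$ is $\mathcal J_k$-linear, and $u\mapsto u_0$ respects composition. If $u$ is an isomorphism, then so is $u_0$. This proves (a).

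For (b), let $u$ be a $G$-equivariant idempotent on $V$. Then $u_0$ is a $\mathcal J_k$-linear idempotent. The map
$$v=u_0u+(1-u_0)(1-u)$$
has diagonal part $1$, so it is invertible. It satisfies $vu=u_0v$. Hence $uV$ is isomorphic to the $\mathcal J_k$-module $u_0V$.

For (c), one implication is extension of scalars. Conversely, suppose that $k'\otimes_k\pi$ extends to $\mathcal J_{k'}$. Viewed over $k$, it is a $\mathcal J_k$-module having $\pi$ as a direct summand. Now apply (b). ∎
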